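\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\def\KG{\operatorname{KG}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\U{\mathcal{U}}
\def\W{\mathcal{W}}
\def\eps{\varepsilon}

\begin{document}

\title{Random Kneser graphs keep their chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kiselev and Kupavskii ({\em Journal of Combinatorial Theory, Series B}, 2022) proved that, unless $k$ is very small, deleting half of the edges of the Kneser graph $\KG(n,k)$ at random lowers its chromatic number by at most a constant. We show that it does not lower it at all once $k$ exceeds a constant multiple of $\log n$. We also prove their conjecture that the number of vertices one has to delete to lower the chromatic number is exponential in $k$. The second proof uses a labeling like that of Alishahi and Meunier, who used ranks in place of colors in a Borsuk--Ulam argument.
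\end{abstract}

\maketitle

\section{Introduction}

Given integers $n\geq 2k$, the {\em Kneser graph} $\KG(n,k)$ has the $k$-subsets of $[n]$ as vertices, two of them being adjacent when they are disjoint. Lov\'asz~\cite{Lov} proved that its chromatic number is $n-2k+2$. The {\em random Kneser graph} $\KG_p(n,k)$ is obtained by keeping each edge independently with probability $p$.

The study of this random graph goes back to Bogolyubskiy, Gusev, Pyaderkin, and Raigorodskii~\cite{BGPR}. Bollob\'as, Narayanan, and Raigorodskii~\cite{BNR} showed that its independence number is, in a wide range, exactly that of $\KG(n,k)$. For the chromatic number, Kupavskii~\cite{Kup16} proved that the loss is small for many values of the parameters, and his bounds were improved in~\cite{AH,Kup18}. Kiselev and Kupavskii~\cite{KK} then bounded the loss by an absolute constant for $p=1/2$ and $k\geq(1+o(1))\log\log n$. These works leave open whether the loss is zero when $k$ is large. The usual argument passes to sets with more than $k$ elements, so as to find a large monochromatic complete bipartite subgraph of $\KG(n,k)$, and this step gives up some colors. Such a subgraph is not always available: there are colorings with $n-2k+1$ colors whose monochromatic edges form a matching.

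Our main result is the following theorem. To our knowledge, it is the first to give the exact value of $\chi(\KG_{1/2}(n,k))$ with $n-2k$ unbounded.

\begin{theorem}\label{thm:main}
There is an absolute constant $K$ with the following property. If $k=k(n)$ and $p=p(n)\in(0,1]$ satisfy $n\geq 2k+1$ and $p^{23}k\geq K\log n$, then
$$\chi(\KG_p(n,k))=n-2k+2$$
with probability tending to $1$ as $n\to\infty$.
\end{theorem}

For a fixed $p$, the hypothesis asks that $k$ be at least a constant multiple of $\log n$. Some condition on $k$ is necessary; see Section~\ref{subsec:range}.

Another measure of robustness is the smallest number $D(n,k)$ of vertices whose deletion makes $\KG(n,k)$ colorable with $n-2k+1$ colors. Kiselev and Kupavskii~\cite[Conjecture 1]{KK} conjectured that $D(n,k)\geq c^k$ for an absolute constant $c>1$. Averaging over copies of Schrijver's subgraph~\cite{Sch} gives such a bound when $n=O(k)$, but only a constant when $n\geq k^2$. A recent preprint~\cite{Uni} proposes an exact formula for $D(n,k)$ and proves it for $n=2k+1$. We settle the conjecture of Kiselev and Kupavskii.

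\begin{theorem}\label{thm:delete}
For all $k\geq 2$ and $n\geq 2k$, we have $D(n,k)>2^{k-1}/k$.
\end{theorem}

\begin{corollary}
For all $k\geq 2$ and $n\geq 2k$, we have $D(n,k)\geq 2^{k/3}$. In particular, every color class of an optimal coloring of $\KG(n,k)$ has at least $2^{k/3}$ vertices.
\end{corollary}

\begin{proof}
For $k=2,3,4$, Theorem~\ref{thm:delete} gives $D(n,k)\geq 2,2,3$ respectively. For $k\geq5$, we have $2^{k-1}/k\geq 2^{k/3}$. Deleting a color class of an optimal coloring lowers the chromatic number.
\end{proof}

Both proofs have features in common with the paper by Alishahi and Meunier on graph representations~\cite{AM}. They assign elements of a matroid to the vertices, label a pair of sets by the sum of the two ranks, and choose the sign of the label by an arbitrary tie-breaking rule. Thus independence, and not the disjointness of two sets of colors, drives the topological argument. In $\KG_p(n,k)$, disjoint sets may share many colors. We assign to the sets generic vectors supported on their colors, and a rank count shows that the two sides can cancel only when few colors are involved. In the proof of Theorem~\ref{thm:delete}, we use their type of labeling, with sizes as ranks and a tie-breaking rule that is partly random and partly adapted to the deleted vertices.

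Three other ingredients have a history. The use of popular colors on large sets comes from~\cite{Kup16}. Lemma~\ref{lem:rigid} is in the spirit of Chen's alternative Kneser coloring theorem~\cite{Chen}. Counting faces by means of random signs is akin to an argument of B\'ar\'any and Lov\'asz~\cite{BL}.

\section{Tools}

Throughout the paper, $j=n-2k+1$. We write $A+u$ and $A-a$ for $A\cup\{u\}$ and $A\setminus\{a\}$.

\subsection{Faces of the cube}

We identify a pair $(A,B)$ of disjoint subsets of $[n]$ with the face of $[-1,1]^n$ on which the coordinates in $A$ equal $1$ and those in $B$ equal $-1$. This face has dimension $n-|A|-|B|$ and center $\mathbf 1_A-\mathbf 1_B$. Its facets are obtained by adding one element to $A$ or to $B$. The opposite of $C=(A,B)$ is $-C=(B,A)$. In particular, the $j$-faces are the pairs with $|A|+|B|=2k-1$.

We denote by $d(C,C')$ the $\ell_1$-distance between the centers of two faces, and we set $d^*(C,C')=\min\{d(C,C'),d(C,-C')\}$. A {\em walk} is a sequence of $j$-faces in which any two consecutive ones are facets of a common $(j+1)$-face. Consecutive faces of a walk are at distance at most $2$.

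\subsection{Degrees and Fan's lemma}

All degrees are taken modulo $2$. The {\em degree on an $m$-dimensional disk} of a map to $\R^m$ with no zero on the boundary is the degree of its normalized restriction to the boundary. We use the following standard facts; see~\cite[Sections 2.2 and 2.B]{Hat}.
\begin{enumerate}[label=(D\arabic*)]
\item\label{d:onto} If the degree is $1$, the image of the boundary meets every ray issued from the origin.
\item\label{d:sum} If the zeros of a map $S^m\to\R^m$ lie in the interiors of finitely many disks with disjoint interiors, the degrees on these disks sum to $0$.
\item\label{d:local} Let $f\colon S^m\to\R^{m+1}\setminus\{0\}$, and let $\bar f$ be obtained by deleting the coordinate $i$. Suppose that $f$ is a negative multiple of the basis vector $e_i$ at finitely many points only, each being an isolated zero of $\bar f$. Then the degree of $f$ is the sum of the degrees of $\bar f$ on small disks around these points.
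\item\label{d:odd} An odd map $S^{m-1}\to\R^m\setminus\{0\}$ has degree $1$ (Borsuk's theorem).
\end{enumerate}

We also need Fan's lemma~\cite{Fan}, in the form it takes in~\cite{AM} for the poset of pairs ordered by componentwise inclusion.

\begin{lemma}\label{lem:fan}
Let $\lambda$ assign a nonzero integer to each pair $C\neq(\varnothing,\varnothing)$ of disjoint subsets of $[n]$. Suppose that $\lambda(-C)=-\lambda(C)$, and that $C\subseteq C'$ implies $|\lambda(C)|\leq|\lambda(C')|$ and $\lambda(C)\neq-\lambda(C')$. Then there is a chain $C_1\subset\cdots\subset C_n$ with
$0<\lambda(C_1)<-\lambda(C_2)<\lambda(C_3)<\cdots<(-1)^{n-1}\lambda(C_n)$.
\end{lemma}

\subsection{A rank count for generic vectors}

\begin{lemma}\label{lem:generic}
Let $\phi_1,\ldots,\phi_r\in\R^j$ be vectors whose nonzero entries are algebraically independent over $\mathbb Q$, and let $v=\sum_m\lambda_m\phi_m$ with all $\lambda_m\neq0$. Let $J$ be a nonempty subset of the union of their supports.
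\begin{enumerate}[label=\textup{(\roman*)}]
\item If $v_i=0$ for all $i\in J$, then $|J|\leq r-1$.
\item If the $|v_i|$ with $i\in J$ are equal and nonzero, then $|J|\leq r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Rescale so that $\lambda_1=1$ in case (i), and so that $|v_i|=1$ on $J$ in case (ii). For each $i\in J$, select one nonzero entry among the $i$th coordinates of the $\phi_m$'s. The equation giving $v_i$ expresses this entry as a rational function of the $\lambda_m$'s and of unselected entries. The selected entries are algebraically independent over the field generated by the unselected ones. Hence there are at most $r-1$ of them in case (i), and at most $r$ in case (ii).
\end{proof}

\subsection{Typical properties of the random graph}

From now on and until the end of Section~\ref{sec:main}, we work under the hypotheses of Theorem~\ref{thm:main}, with $K$ and $n$ large. The words ``adjacent'' and ``neighbor'' refer to $G=\KG_p(n,k)$. We set
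$$\eps=p^{10}/8\qquad\text{and}\qquad \ell=\lfloor\eps k\rfloor.$$

A {\em flaw} consists of a $(k+1)$-set $R$ and of $k$-sets $V_1,\ldots,V_m$ disjoint from $R$, with $1\leq m\leq10$, that have at most $2\eps k$ common neighbors contained in $R$. A $j$-face $C$ is {\em clean} if there is no flaw with $d^*(C,(R,V_i))\leq20$ for all $i$. Flaws may exist, but they do not percolate.

\begin{lemma}\label{lem:random}
With probability tending to $1$, the following properties hold. In \ref{p:swap} and \ref{p:double}, $A$ and $B$ are arbitrary disjoint $k$-sets and $I=[n]\setminus(A\cup B)$.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item\label{p:common} Let $2\leq a\leq\ell$ and let $R$ be a $(k+a)$-set. Any family of at most $10a$ $k$-sets disjoint from $R$ has a common neighbor contained in $R$. If $a=\ell$, it has at least $n^3$ of them.
\item\label{p:heavy} If two families of $n^2$ $k$-sets have disjoint unions, some edge of $G$ joins them.
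\item\label{p:swap} Let $A_0\subseteq A$ and $B_0\subseteq B$ have size at least $\eps k$, and let $v\colon A_0\cup B_0\to I$ be any map. There are $a\in A_0$ and $b\in B_0$ such that
$$B-b+v(b),\quad A-a+b,\quad B-b+a,\quad A-a+v(a)$$
is a path of $G$.
\item\label{p:double} Let $B_1\subseteq B$, and let $u\colon B_1\to I$ be a map such that $u(b)\neq u(b')$ for at least $\eps k^2/4$ pairs $\{b,b'\}$. For one of these pairs, $A$ is adjacent to $B-b-b'+u(b)+u(b')$.
\item\label{p:walk} Every walk from a $j$-face to its opposite contains a clean face.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{p:common} The number of common neighbors is binomial, with mean at least
$$p^{10a}\binom{k+a}{a}\geq\Big(\frac{p^{10}k}{a}\Big)^a\geq\max\Big\{8^a,\ \frac{a\,p^{20}k^2}{8}\Big\},$$
where we use $p^{10}k/a\geq8$ and $8^{a-2}/a^3\geq1/8$. By Chernoff's bound, it is below half of its mean with probability at most $\exp(-ap^{20}k^2/64)$. There are at most $n^{12ak}$ configurations for each $a$, so a union bound applies. Finally, $8^\ell/2\geq n^3$.

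\ref{p:heavy} The failure probability is at most $n^{2kn^2}e^{-pn^4}$.

\ref{p:swap} The paths associated with distinct pairs $(a,b)$ are edge-disjoint paths of $\KG(n,k)$. The failure probability is thus at most $n^{4k}\exp(-p^3\eps^2k^2)$.

\ref{p:double} Distinct pairs give distinct sets, so the failure probability is at most $n^{3k}\exp(-p\eps k^2/4)$.

\ref{p:walk} A given choice of $R,V_1,\ldots,V_m$ is a flaw with probability at most $e^{-\eps k}$, by Chernoff's bound. There are at most $n^{2t}$ faces within distance $t$ of a given face. Hence a $j$-face $C$ fails to be clean with probability at most $n^{410}e^{-\eps k}$. This event depends only on edges $SV$ with $d^*(C,(S,V))\leq21$. Such events are therefore independent for faces that are pairwise at $d^*$-distance more than $42$.

Consider a walk from $C_0$ to $-C_0$ with no clean face. Since $d(C_0,-C_0)=4k-2$, we can stop it at a face whose $d^*$-distance to $C_0$ is at least $2k-2$. Define $C_{i+1}$ as the successor of the last face of this shortened walk within $d^*$-distance $42$ of $C_i$, as long as this successor exists. The $C_i$'s are pairwise at $d^*$-distance more than $42$, and consecutive ones are at $d^*$-distance at most $44$. There are thus at least $M=\lceil k/22\rceil$ of them. The number of possibilities for $(C_0,\ldots,C_{M-1})$ is at most $n^{4k}n^{89M}\leq n^{177M}$. The failure probability is at most $(n^{587}e^{-\eps k})^M$.
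\end{proof}

\section{Proof of the main result}\label{sec:main}

Since $G$ is a subgraph of $\KG(n,k)$, only the lower bound needs a proof. Assume that $G$ satisfies \ref{p:common}--\ref{p:walk}, and suppose for a contradiction that it has a proper coloring $c$ with colors in $[j]$. Note that $j\geq2$. We build an odd map $\Phi$ from the cube to $\R^j$, and we show that it has degree $0$ on every clean $j$-face. This will contradict Borsuk's theorem.

\subsection{The map}

For $S\subseteq[n]$, denote by $F(S)$ the set of colors of the $k$-subsets of $S$. A color is {\em heavy} in $S$ if at least $n^2$ of these subsets have it. By~\ref{p:heavy}, no color is heavy in two disjoint sets. Call $S$ {\em small} if $k\leq|S|<k+2\ell$, and {\em large} if $|S|\geq k+2\ell$.

For every small $S$, choose a nonnegative vector $\phi(S)\in\R^j$ with support $F(S)$, in such a way that all the nonzero entries of these vectors are algebraically independent. For every large $S$, let $h(S)\in\R^j$ be the indicator vector of the colors that are heavy in $S$. In all other cases, $\phi(S)$ and $h(S)$ are zero.

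For $x\in[-1,1]^n$ and $t\in(0,1]$, let $S_t=\{e\colon x_e\geq t\}$ and $T_t=\{e\colon x_e\leq-t\}$. We define
$$v(x)=\int_0^1\big(\phi(S_t)-\phi(T_t)\big)\,dt\qquad\text{and}\qquad w(x)=\int_0^1\big(h(S_t)-h(T_t)\big)\,dt.$$
The vector $v(x)$ is a combination, with nonzero coefficients, of at most $4\ell$ vectors $\phi(\cdot)$ associated with distinct sets.

For $v\in\R^j$, let $\tau(v)$ be the $(4\ell+3)$th largest of the numbers $|v_i|$, with $\tau(v)=0$ if $j<4\ell+3$. Let $\sigma(v)$ be the vector with coordinates $\operatorname{sign}(v_i)\max\{|v_i|-\tau(v),0\}$. It has at most $4\ell+2$ nonzero coordinates. The map
$$\Phi(x)=\sigma(v(x))+w(x)$$
is continuous and odd.

We write $S(x)=\{e\colon x_e>0\}$ and $T(x)=\{e\colon x_e<0\}$. These sets are $S_t$ and $T_t$ for all sufficiently small $t$. If the $i$th coordinate of $v(x)$, of $w(x)$, or of $\Phi(x)$ is positive, then $i\in F(S(x))$. If it is negative, then $i\in F(T(x))$.

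We have moreover the following property:
\begin{equation}\label{eq:sparse}
\text{if $\sigma(v(x))$ has at most two nonzero coordinates, then $\sigma(v(x))=v(x)$.}
\end{equation}
Indeed, if $\tau(v(x))$ were positive, at least $4\ell+1$ coordinates of $v(x)$ would have this absolute value, contrary to Lemma~\ref{lem:generic}(ii).

\subsection{Points with a sparse image}

In this subsection and the next one, we fix a clean $j$-face $C$.

\begin{lemma}\label{lem:key}
Let $x$ be a point of a face $C'$ of dimension at most $j$ with $d^*(C,C')\leq5$. Put $S=S(x)$ and $T=T(x)$, and suppose that $|S|=k+a$ with $a\geq0$. Suppose that $\Phi(x)$ vanishes outside a set $E\subseteq F(S)$ of at most two colors.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $a\leq1$, then $|T|\leq k$ and $F(T)\subseteq F(S)\subseteq F(T)\cup E$.
\item Every $R\subseteq S$ with $|R|-k\geq\max\{1,\lfloor a/2\rfloor\}$ contains a $k$-set whose color is in $E\setminus F(T)$. This $k$-set can be chosen adjacent to any prescribed $k$-set $V$ disjoint from $R$, provided that $|R|\geq k+2$ or $d^*(C,(R,V))\leq20$.
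\end{enumerate}
In particular, if $E\subseteq F(T)$, then $|S|=|T|=k$ and $c(S)=c(T)$.
\end{lemma}

\begin{proof}
To {\em represent} some colors in a set is to choose, for each of them, one $k$-subset of that color. A common neighbor of the representatives has none of the represented colors. If $|S|,|T|\leq k+3$, a $(k+1)$-subset of one of these sets and a $k$-subset of the other form a face within $d^*$-distance $5+7+5\leq20$ of $C$. We can then use the fact that $C$ is clean.

We first show that $T$ is not large. Suppose it is, and let $i$ be heavy in $T$. Then $w_i(x)<0$, so either $i\in E$ or the $i$th coordinate of $\sigma(v(x))$ is positive. There are at most $4\ell+4$ such colors and they all belong to $F(S)$. Represent them in $S$. By~\ref{p:common}, the representatives have $n^3$ common neighbors in $T$, and $n^2$ of these share a color. This color is heavy in $T$ and is not represented, a contradiction.

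Suppose now that $S$ is large, so that only (ii) is to be proved. Let $L\subseteq F(T)$ be the set of negative coordinates of $\sigma(v(x))$. Every color heavy in $S$ belongs to $L\cup E$. Represent the colors of $L\cup(E\cap F(T))$ in $T$ and add $V$, which makes at most $4\ell+5$ sets. Since $|R|\geq k+\ell$, they have $n^3$ common neighbors in $R$, and $n^2$ of these share a color. This color is heavy in $S$ and is not represented, so it belongs to $E\setminus F(T)$.

Suppose finally that $S$ is small. Then $w(x)=0$, and $\Phi(x)=v(x)$ by~\eqref{eq:sparse}. The coordinates of $v(x)$ in $J=(F(S)\cup F(T))\setminus E$ vanish. As the vectors $\phi(\cdot)$ are nonnegative, this implies $J\subseteq F(S)\cap F(T)$, whence $F(T)\subseteq F(S)\subseteq F(T)\cup E$. Let $a'=|T|-k$ and $m=\max\{a,a'\}$. At most $2m+2$ vectors $\phi(\cdot)$ occur in $v(x)$, so Lemma~\ref{lem:generic}(i) gives
$$|F(S)|\leq|J|+2\leq 2m+3.$$

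If $a'\geq\max\{a,1\}$, represent the at most $2a'+3$ colors of $F(T)$ in $S$. The representatives have a common neighbor in $T$: this follows from cleanness if $a'=1$, and otherwise from~\ref{p:common} applied to a subset of $T$ of size $k+\min\{a',\ell\}$. This neighbor can have no color, a contradiction. Therefore $|T|\leq k$ or $|T|<|S|$, and $m=a$. This proves (i).

For (ii), represent the colors of $F(T)$ in $T$ and add $V$, which makes at most $2a+4$ sets. If $|R|=k+1$, then $a\leq3$, there are at most $10$ sets, and cleanness provides a common neighbor in $R$. If $|R|\geq k+2$, then $2a+4\leq10\min\{|R|-k,\ell\}$, and \ref{p:common} provides one. Its color is in $F(S)\setminus F(T)\subseteq E\setminus F(T)$.

If $E\subseteq F(T)$, then (ii) with $R=S$ forces $a=0$, and (i) gives the last assertion.
\end{proof}

\subsection{Essential pairs}

A {\em monochromatic pair} is a pair $(A,B)$ of disjoint $k$-sets of the same color. Such sets are not adjacent in $G$. The pair is a face of dimension $j-1$.

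Consider such a pair, of color $i_0$, with $d^*(C,(A,B))\leq5$. Let $\bar\Phi$ be obtained from $\Phi$ by deleting the coordinate $i_0$. By the last assertion of Lemma~\ref{lem:key} with $E=\{i_0\}$, the only possible zero of $\bar\Phi$ on the face $(A,B)$ is its center. Hence $\bar\Phi$ has a degree on this face. We call the pair {\em essential} if this degree is $1$. Since $\Phi$ is odd, $(B,A)$ is then essential too. We write $I=[n]\setminus(A\cup B)$, a set with $j-1$ elements.

\begin{lemma}\label{lem:rigid}
Let $(A,B)$ be an essential pair of color $i_0$ with $d^*(C,(A,B))\leq5$. There is a bijection $\kappa\colon I\to[j]\setminus\{i_0\}$ such that $F(A+u)=\{i_0,\kappa(u)\}$ for all $u\in I$.
\end{lemma}

\begin{proof}
Let $i\neq i_0$. By~\ref{d:onto}, the face $(A,B)$ contains points $x^+$ and $x^-$ at which $\bar\Phi$ is respectively a positive and a negative multiple of $e_i$. Write $S(x^+)=A\cup P$ and $T(x^-)=B\cup Q$ with $P,Q\subseteq I$. Both $A\cup P$ and $B\cup Q$ contain a $k$-set of color $i$, so $P$ and $Q$ are nonempty. Lemma~\ref{lem:key} applies to $x^+$ and to $-x^-$ with $E=\{i_0,i\}$, and in both cases the color it provides is $i$.

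We claim that $P=Q=\{u\}$ for some $u$. By symmetry, assume that $|P|\geq|Q|$. Choose $Q_0\subseteq Q$ of size $\max\{1,\lfloor|Q|/2\rfloor\}$. By Lemma~\ref{lem:key}(ii), some $k$-set $V\subseteq B\cup Q_0$ has color $i$. Suppose that $P\setminus Q_0$ is nonempty. Then it has at least $\lfloor|P|/2\rfloor$ elements, and we put $R=A\cup(P\setminus Q_0)$. If $|R|=k+1$, then $|P|\leq3$ and $|Q_0|=1$, so that $d((A,B),(R,V))\leq3$. Lemma~\ref{lem:key}(ii) thus gives a neighbor of $V$ with color $i$, a contradiction. Hence $P\subseteq Q_0$, and the claim follows from $|P|\geq|Q|$.

Lemma~\ref{lem:key}(i) now shows that $T(x^+)=B$ and $F(A+u)=\{i_0,i\}$. Distinct colors $i$ give distinct elements $u$, and $|I|=j-1$.
\end{proof}

Given an essential pair $(A,B)$ of color $i_0$, we say that $b\in B$ is {\em locked} if there is $v\in I$ such that all neighbors of $B-b+v$ contained in $A+b$ have color $i_0$.

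\begin{lemma}\label{lem:exchange}
Let $(A,B)$ be an essential pair with $d^*(C,(A,B))\leq3$. If $b\in B$ is not locked, then $(A,B-b+u)$ is essential for some $u\in I$.
\end{lemma}

\begin{proof}
Let $i_0$ be the color of the pair. Consider a zero $x$ of $\bar\Phi$ on the boundary of the $j$-face $(A,B-b)$. We apply Lemma~\ref{lem:key} to it with $E=\{i_0\}$, keeping the notation $S$, $T$, and $a$.

Suppose that $a\geq1$. If $S\neq A+b$, the set $R=S\setminus\{b\}$ is disjoint from $B$ and satisfies the conditions of Lemma~\ref{lem:key}(ii) with $V=B$. Then $B$ has a neighbor of color $i_0$, which is impossible. If $S=A+b$, Lemma~\ref{lem:key}(i) gives $T\subseteq B-b+v$ for some $v\in I$, and $F(A+b)\subseteq F(B-b+v)\cup\{i_0\}$. Then $b$ is locked, which is excluded as well.

Thus $S=A$. Since $x$ is on the boundary, $T$ strictly contains $B-b$. By Lemma~\ref{lem:key}(i), $(A,T)$ is a monochromatic pair and $x$ is its center. All zeros of $\bar\Phi$ on the boundary of $(A,B-b)$ are therefore centers of monochromatic facets $(A,T)$. By~\ref{d:sum}, an even number of these facets are essential, and $(A,B)$ is one of them.
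\end{proof}

\begin{lemma}\label{lem:none}
No facet of $C$ is an essential pair.
\end{lemma}

\begin{proof}
Suppose that $(A,B)$ is an essential facet of $C$, of color $i_0$. Let $B_0$ be the set of locked elements of $B$, and let $A_0$ be the set of elements of $A$ that are locked for the pair $(B,A)$. For each locked element $e$, let $v(e)\in I$ be as in the definition.

If both $A_0$ and $B_0$ have at least $\eps k$ elements, consider the path given by~\ref{p:swap}. Its two middle vertices are adjacent and both have color $i_0$, a contradiction. By symmetry, we may thus assume that $B_1=B\setminus B_0$ has more than $(1-\eps)k$ elements. For each $b\in B_1$, Lemma~\ref{lem:exchange} gives $u(b)\in I$ such that $(A,B-b+u(b))$ is essential.

Whenever $F(A+e)$ has exactly two elements, denote by $\kappa(e)$ the one that is not $i_0$. By Lemma~\ref{lem:rigid}, for every essential pair $(A,B')$ within $d^*$-distance $5$ of $C$, the map $\kappa$ is a bijection from $[n]\setminus(A\cup B')$ to $[j]\setminus\{i_0\}$. So if $(A,B')$ and $(A,B'-e+e')$ are two such pairs, then $\kappa(e)=\kappa(e')$. In particular $\kappa(b)=\kappa(u(b))$ for $b\in B_1$.

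Take $b,b'\in B_1$ with $u(b)\neq u(b')$, and put $B'=B-b+u(b)$. The element $b'$ is not locked for $(A,B')$. Otherwise, some $k$-set $B'-b'+v$ would have only neighbors of color $i_0$ in $A+b'$. By cleanness, one of them would also be adjacent to $B-b'+u(b')$, which has color $i_0$. Hence $(A,B'-b'+u)$ is essential for some $u\in I-u(b)+b$, by Lemma~\ref{lem:exchange}. We have $\kappa(u)=\kappa(b')=\kappa(u(b'))$, and $\kappa$ is injective on $I-u(b)+b$, so $u=u(b')$. It follows that $A$ is not adjacent to $B-b-b'+u(b)+u(b')$.

By~\ref{p:double}, there are fewer than $\eps k^2/4$ such pairs $\{b,b'\}$. Some value $u$ is therefore taken by at least $(1-2\eps)k$ elements of $B_1$, since otherwise there would be more than $(1-\eps)\eps k^2/2$ pairs. The set $A$ is adjacent neither to $B$ nor to the corresponding sets $B-b+u$. It has thus at most $2\eps k$ neighbors contained in $B+u$. This is a flaw, and it contradicts the cleanness of $C$.
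\end{proof}

\begin{lemma}\label{lem:zero}
The map $\Phi$ has no zero on the boundary of $C$, and its degree on $C$ is $0$.
\end{lemma}

\begin{proof}
As $\Phi$ is odd, we may assume that $C=(A,W)$ with $|A|\geq k$. By Lemma~\ref{lem:key} with $E=\varnothing$, if $x\in C$ is a zero of $\Phi$, then $(S(x),T(x))$ is a monochromatic pair. If $|A|>k$, there is no such point and we are done.

Assume that $|A|=k$, and let $i_0=c(A)$. A zero on the boundary of $C$ would be the center of a monochromatic facet $(A,B)$. But there $\Phi$ equals $\phi(A)-\phi(B)$ by~\eqref{eq:sparse}, and this vector is nonzero. Now let $x$ be a boundary point at which $\Phi$ is a negative multiple of $e_{i_0}$. Then $i_0\in F(T(x))$, and Lemma~\ref{lem:key} with $E=\{i_0\}$ shows that $x$ is the center of a monochromatic facet. It is the only zero of $\bar\Phi$ on that facet, which is not essential by Lemma~\ref{lem:none}. We conclude with~\ref{d:local}.
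\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The faces of dimension at most $j-1$ on which $\Phi$ has no zero form a symmetric subcomplex of the cube. Since $\R^j\setminus\{0\}$ is $(j-2)$-connected, the restriction of $\Phi$ to this subcomplex extends to an odd map $\Psi$ from the $(j-1)$-skeleton to $\R^j\setminus\{0\}$. For a $j$-face $C$, let $y(C)\in\Z_2$ be the degree of $\Psi$ on the boundary of $C$. Then $y$ is a cellular cocycle with $y(-C)=y(C)$. By Lemma~\ref{lem:zero}, it vanishes on clean faces.

Partition the support of $y$ into classes, two faces being in the same class if they are joined by a walk within the support. By~\ref{p:walk}, no class is its own opposite. Keep one class from each pair of opposite classes, and let $y_1$ be the indicator of their union. The facets of a $(j+1)$-face that are in the support all lie in one class, so $y_1$ is a cocycle. Moreover, $y(C)=y_1(C)+y_1(-C)$ for every $j$-face $C$.

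Give $S^j$ its cell structure with two hemispheres in each dimension. Since the $i$-skeleton of the cube is $(i-1)$-connected for each $i$, there is an odd cellular map $g$ from $S^j$ to the $j$-skeleton. Let $H$ be one of the two $j$-cells of $S^j$. The value of $y$ on the chain $g_*H$ is the degree of $\Psi\circ g$ on the equator, which is $1$ by~\ref{d:odd}. It is also the value of the cocycle $y_1$ on the cycle $g_*[S^j]$, which is $0$ because the cube is contractible. This contradiction shows that the coloring $c$ does not exist.
\end{proof}

\section{Deleting vertices}

\begin{proof}[Proof of Theorem~\ref{thm:delete}]
Let $\U$ be a family of $k$-sets such that $\KG(n,k)-\U$ has a proper coloring with colors in $[j]$. Let $\W$ be the family of $(k-1)$-sets contained in a member of $\U$. Fix signs $s_1,\ldots,s_n\in\{+1,-1\}$. We define a labeling $\lambda$ of the pairs $(A,B)\neq(\varnothing,\varnothing)$. A sign {\em points to $A$} if it is positive, and {\em points to $B$} otherwise.

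Call the pair {\em colored} if $A$ or $B$ contains a $k$-set outside $\U$. In that case, let $i$ be the largest color of such a set. It occurs on one side only. We set $|\lambda(A,B)|=n+i$, with the sign pointing to that side.

For an uncolored pair, we set $|\lambda(A,B)|=|A|+|B|$, and the sign is given by the first of the following rules that applies.
\begin{enumerate}
\item If $|A|+|B|\in\{2k-2,2k-1\}$ and $|A|\neq|B|$, it points to the larger side.
\item If $|A|=|B|=k-1$ and exactly one side belongs to $\W$, it points to that side.
\item Let $e=\max(A\cup B)$. The sign is $s_e$ if $e\in A$, and $-s_e$ if $e\in B$.
\end{enumerate}

The map $\lambda$ satisfies the conditions of Lemma~\ref{lem:fan}. Let $C_1\subset\cdots\subset C_n$ be the chain provided by that lemma. The pair $C_m$ has $m$ elements. At most $j$ pairs of the chain are colored and they come last, so $C_1,\ldots,C_{2k-1}$ are uncolored.

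The label of $C_{2k-1}$ is positive, so its first side has at least $k$ elements. The label of $C_{2k-2}$ is negative, so its first side has at most $k-1$ elements. Hence $C_{2k-2}=(W,W')$ with $|W|=|W'|=k-1$, and the first side of $C_{2k-1}$ is a member of $\U$ containing $W$. Thus $W\in\W$. As the sign of $C_{2k-2}$ does not point to $W$, the second rule shows that $W'\in\W$ too.

The signs of $C_1,\ldots,C_{2k-2}$ are therefore all given by the third rule. Since they alternate, each element added along this part of the chain is larger than the previous ones. So, if $e_1<\cdots<e_{2k-2}$ are the elements of $W\cup W'$, we have $s_{e_m}=(-1)^{m-1}$ when $e_m\in W$, and $s_{e_m}=(-1)^m$ when $e_m\in W'$.

We have shown that every choice of the signs satisfies these $2k-2$ equalities for some ordered pair $(W,W')$ of disjoint members of $\W$. A given pair serves a fraction $4^{-(k-1)}$ of the choices. Hence $|\W|(|\W|-1)\geq4^{k-1}$, and $k|\U|\geq|\W|>2^{k-1}$.
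\end{proof}

\section{Further comments}

\subsection{The range of $k$}\label{subsec:range}

Fix $p<1$ and suppose that $k\leq\frac13\log_2\log n$. A given $2k$-set contains no edge of $\KG_p(n,k)$ with probability at least $(1-p)^{4^k}=n^{-o(1)}$. Among $\lfloor n/2k\rfloor$ disjoint such sets, one has this property with probability tending to $1$. Use one color for its $k$-subsets, and color every other $k$-set by one of its elements outside it. This proper coloring has $n-2k+1$ colors. Much larger losses occur for fixed $k$; see~\cite{KK}.

For fixed $p<1$, the conclusion of Theorem~\ref{thm:main} thus fails when $k$ is a small multiple of $\log\log n$, and holds when $k$ is a large multiple of $\log n$. We do not know what happens in between. Our proof uses $k\geq K\log n$ in an essential way, for instance to make flaws rare. We made no attempt to optimize $K$ or the exponent $23$.

\subsection{The base of the exponential}

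When $n\geq3k-2$, choose $k-1$ disjoint triples and one further element $z$. Use one color per triple, for the sets having at least two elements in it, and one color for each of the $n-3k+2$ remaining elements, for the sets containing it. This makes $n-2k+1$ colors. The sets left uncolored consist of $z$ and one element of each triple. Together with Theorem~\ref{thm:delete}, this gives
$$2^{k-1}/k<D(n,k)\leq3^{k-1}.$$
The construction appears in~\cite{Uni}, where it is conjectured to be optimal. Theorem~\ref{thm:delete} does not reach this value, and the correct base remains to be determined.

\end{document}
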